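\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{conj}{Conjecture}
\newtheorem{prob}{Problem}
\DeclareMathOperator{\df}{def}

\begin{document}
\title{\bf An Erd\H{o}s-Gallai Theorem for All Densities and Proof of the H\"{a}ggkvist-Jackson Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{125mm}
\small\noindent{\bf Abstract:} Let $x,y$ be two vertices of a 2-connected graph of order $n$, and suppose that $h$ of the other vertices have degree at least $k$. We prove that some $(x,y)$-path has length at least $\min\{k,\frac{2(k-1)h}{n-2}\}$. The case $h\geq\frac{n-1}{2}$ is a theorem of Li and Ning. The general case settles a conjecture of theirs, which is false as stated but true after rounding down. As the main application, we show that a 2-connected graph of order $n$ with at least $\max\{2k-1,\frac{n+k}{2}+1\}$ vertices of degree at least $k$ has a cycle of length at least $\min\{n,2k\}$. This sharp form of Woodall's conjecture was proposed by H\"{a}ggkvist and Jackson in 1985. We also enlarge the range in which a conjecture of Bermond is known to hold.
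\end{minipage}
\end{center}

\section{Introduction}
An \emph{$(x,y)$-path} is a path whose ends are $x$ and $y$, and its \emph{length} is its number of edges. Erd\H{o}s and Gallai \cite{EG59} proved that a 2-connected graph has an $(x,y)$-path of length at least $k$ whenever all vertices except $x$ and $y$ have degree at least $k$. Bondy and Jackson \cite{BJ85} allowed one more exception; an average-degree version of their result was recently found by Ma, Ning and Zhao \cite{MNZ}. Li and Ning \cite{LN21} allowed almost half of the vertices to be exceptional.

\begin{thm}[Li, Ning \cite{LN21}]\label{Thm:LN}
Let $x,y$ be distinct vertices of a 2-connected graph of order $n$. If at least $\frac{n-1}{2}$ of the other vertices have degree at least $k$, then some $(x,y)$-path has length at least $k$.
\end{thm}

They conjectured that a smaller proportion of such vertices forces a proportionally shorter path.

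\begin{conj}[Li, Ning \cite{LN21}]\label{Conj:LN}
Let $x,y$ be distinct vertices of a 2-connected graph of order $n$, and let $0<\alpha\leq\frac12$. If more than $\alpha(n-2)$ of the other vertices have degree at least $k$, then some $(x,y)$-path has length at least $2\alpha k$.
\end{conj}

For general graphs, the corresponding problem for paths without prescribed ends was solved by Li, Ma and Ning \cite{LMN22}, and a tight bound for cycles was given by Gan, Tan and Huang \cite{GTH}. Our first result treats prescribed ends at every density. It needs less than 2-connectivity, which will matter in the applications.

\begin{thm}\label{Thm:Main}
Let $k>L\geq 1$ be integers, let $x,y$ be distinct vertices of a graph $G$, and let $V(G)\setminus\{x,y\}$ be the disjoint union of $X$ and $Y$. Suppose that every vertex of $X$ has degree at least $k$ and lies on an $(x,y)$-path. If every $(x,y)$-path has length at most $L$, then
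\[
|Y|-|X|\geq (k-1-L)\left\lceil\frac{2|X|}{L}\right\rceil .
\]
\end{thm}

Dropping the ceiling gives $2(k-1)|X|\leq L(|G|-2)$. In a 2-connected graph every vertex lies on an $(x,y)$-path, so we obtain the following.

\begin{thm}\label{Thm:Density}
Let $x,y$ be distinct vertices of a 2-connected graph of order $n$. If $h$ of the other vertices have degree at least $k$, then some $(x,y)$-path has length at least
$\min\left\{k,\frac{2(k-1)h}{n-2}\right\}$.
\end{thm}

Theorem \ref{Thm:LN} is the case $h\geq\frac{n-1}{2}$. We do not use Theorem \ref{Thm:LN}, so our argument is also a new and shorter proof of it.

Equality in Theorem \ref{Thm:Density} is attained by a construction from \cite{LN21}. We write $+$ for disjoint union, $\vee$ for join, and $\overline{G}$ for the complement of $G$. For $r\geq2$, $k\geq 2r+1$ and $t\geq1$, let $G(k,r,t)$ consist of $t$ disjoint copies of $K_r\vee\overline{K_{k-1-r}}$ and two further vertices $x,y$ joined to all vertices of the $t$ cliques $K_r$. Here $h=\frac{r(n-2)}{k-1}$, and a longest $(x,y)$-path has length $2r$.

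Taking $\frac rk<\alpha<\frac{r}{k-1}$, the same graph shows that Conjecture \ref{Conj:LN} is false as stated. The error is only one of rounding. Under the hypothesis of the conjecture, Theorem \ref{Thm:Density} gives a path of length greater than $2\alpha(k-1)$, and hence at least $\lfloor2\alpha k\rfloor$. In particular, the conjecture holds whenever $2\alpha k$ is an integer.

Our main application concerns the \emph{circumference} $c(G)$, the greatest length of a cycle of $G$. Extending Dirac's theorem \cite{D52}, Woodall \cite{W75} conjectured that a 2-connected graph of order $n$ with at least $\frac n2+k$ vertices of degree at least $k$ has circumference at least $2k$. Ten years later, H\"{a}ggkvist and Jackson proposed a sharp form.

\begin{conj}[H\"{a}ggkvist, Jackson \cite{HJ85}]\label{Conj:HJ}
If a 2-connected graph $G$ of order $n$ has at least $\max\{2k-1,\frac{n+k}{2}+1\}$ vertices of degree at least $k$, then $c(G)\geq\min\{n,2k\}$.
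\end{conj}

Let $h$ now count all vertices of degree at least $k$. H\"{a}ggkvist and Jackson \cite{HJ85} obtained $c(G)\geq 2k$ when $n\leq 3k-2$ and $h\geq 2k$, and when $n\geq 3k-2$ and $h\geq n-\frac{k-1}{2}$. Under Woodall's hypothesis, H.~Li \cite{L02} proved $c(G)\geq2k-13$. Li and Ning \cite{LN21} then derived Woodall's conjecture from Theorem \ref{Thm:LN}. They left Conjecture \ref{Conj:HJ} open, remarking that Conjecture \ref{Conj:LN} would lead to partial progress on it. We prove it in full.

\begin{thm}\label{Thm:HJ}
Let $G$ be a 2-connected graph of order $n$ with exactly $h$ vertices of degree at least $k$. Then
\[
c(G)\geq\min\{n,\ 2k,\ h+1,\ 2h-n+k-2\}.
\]
In particular, Conjecture \ref{Conj:HJ} is true.
\end{thm}

Examples from \cite{HJ85} show that neither term of the maximum in Conjecture \ref{Conj:HJ} can be lowered. For $k\geq 6$, the graph $K_2\vee(K_{2k-4}+\overline{K_2})$ has $h=2k-2\geq\frac{n+k}{2}+1$. For odd $k\geq5$, identifying the vertices $x,y$ of $G(k,\frac{k-1}{2},t)$ with two vertices of $K_{k+1}$ gives arbitrarily large graphs with $h=\frac{n+k+1}{2}$. All these graphs have circumference $2k-1<n$.

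All graphs are finite and simple, and $|G|$ is the order of $G$. We often identify a vertex set with the subgraph it induces. For $H\subseteq V(G)$, let $N(H)$ be the set of vertices outside $H$ with a neighbor in $H$. A path \emph{through $H$} has its ends outside $H$, has at least one internal vertex, and has all its internal vertices in $H$. If $H$ is connected and $u,v\in N(H)$ are distinct, then $p_H(u,v)$ denotes the largest number of internal vertices of a $(u,v)$-path through $H$. The segment from $u$ to $v$ of a path $P$, or of an oriented cycle $C$, is $P[u,v]$, or $C[u,v]$. A single edge may be a block. Other terminology follows \cite{BM76}.

Section \ref{Sec:App} contains the applications of Theorem \ref{Thm:Main}. We prove Theorem \ref{Thm:HJ} in Subsection \ref{Subsec:HJ}, turn to Bermond's conjecture in Subsection \ref{Subsec:Bermond}, and treat cycles at lower densities in Subsection \ref{Subsec:Other}. Theorem \ref{Thm:Main} itself is proved in Section \ref{Sec:Main}. Section \ref{Sec:Remarks} discusses what remains open.

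\section{Applications}\label{Sec:App}
\subsection{Proof of the H\"{a}ggkvist-Jackson conjecture}\label{Subsec:HJ}
In this subsection we deduce Theorem \ref{Thm:HJ} from Theorem \ref{Thm:Main}. We use a standard consequence of Menger's theorem.

\begin{fact}\label{Fact:Menger}
Let $u,v,w$ be distinct vertices of a connected graph $G$. If $w$ lies on no $(u,v)$-path, then for some vertex $z\neq w$, the component of $G-z$ containing $w$ contains neither $u$ nor $v$. In particular, every vertex of a block lies on a path between any two given distinct vertices of that block.
\end{fact}

Given a set $X$ of vertices of degree at least $k$, the \emph{deficiency} of a vertex set $S$ is
\[
\df(S)=|S\setminus X|-|S\cap X|.
\]
Theorem \ref{Thm:Main} enters in the following form.

\begin{lemma}\label{Lem:Path}
Let $x,y$ be distinct vertices of $G$. Let $X\subseteq V(G)\setminus\{x,y\}$ be a nonempty set of vertices, each having degree at least $k$ and lying on an $(x,y)$-path. If $\delta\geq\max\{\df(V(G)\setminus\{x,y\}),-1\}$, then a longest $(x,y)$-path has length at least $k-1-\delta$.
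\end{lemma}

\begin{proof}
Let $L$ be this length. Either $L\geq k$, or Theorem \ref{Thm:Main} gives $\delta\geq k-1-L$.
\end{proof}

Call a connected set $H\subseteq V(G)$ a \emph{piece} if $|N(H)|\geq2$ and, for every $z\in H$, each component of $H-z$ has a neighbor in $N(H)$. If $G$ is 2-connected and $|U|\geq2$, then every component of $G-U$ is a piece. If $H$ is a piece and $z\in H$, then every component $S$ of $H-z$ is also a piece. Indeed, $N(S)$ contains $z$ and a vertex of $N(H)$, and for $z'\in S$, a component of $S-z'$ either is adjacent to $z$ or is a component of $H-z'$.

The next lemma replaces the fan lemma of \cite{LN21}. It provides long paths through a piece between many pairs of its neighbors. In a partition, $[u]$ denotes the class containing $u$.

\begin{lemma}\label{Lem:Classes}
Let $H$ be a piece, and let $X\subseteq H$ be a nonempty set of vertices of degree at least $k$. Let $\delta\geq\max\{\df(H),-1\}$ be an integer. Then $N=N(H)$ has a partition into at least two classes such that
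\begin{equation}\label{eq:classes}
p_H(u,v)+\big|N\setminus([u]\cup[v])\big|\geq k-2-\delta\qquad\mbox{whenever }[u]\neq[v].
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $|H|$. Set $\tau=|N|$. For the partition into singletons, (\ref{eq:classes}) reads
\begin{equation}\label{eq:single}
p_H(u,v)\geq k-\tau-\delta .
\end{equation}
Since $p_H(u,v)\geq1$, we may assume $\tau+\delta\leq k-2$.

If every vertex of $X$ lies on a $(u,v)$-path through $H$, then (\ref{eq:single}) follows from Lemma \ref{Lem:Path}, applied to $G[H\cup\{u,v\}]$ with degree bound $k-\tau+2$. So we may assume that this condition fails for some pair $u,v$. By Fact \ref{Fact:Menger}, there are then a vertex $z\in H$ and a component $K$ of $H-z$ such that $K$ meets $X$ and the set
\[
A=N\setminus N(K)
\]
has at least two vertices. Choose such $z$ and $K$ with $|K|$ minimum. Since $H$ is a piece, $A\neq N$.

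Let $B$ be the block of $H$ that contains $z$ and meets $K$. For $w\in V(B)$, let $H_w$ be the component of $G[H]-E(B)$ containing $w$. These sets partition $H$, and $H_z=H\setminus K$. For $w\neq z$, each component of $H_w-w$ is a component of $H-w$ properly contained in $K$. The choice of $K$ therefore gives $X\cap K\subseteq V(B)$.

\medskip\noindent\textbf{Case A.} $\df(K)\geq\delta+2$.

We have $\df(H\setminus(K\cup\{z\}))\leq\delta-\df(K)+1<0$. Hence $H-z$ has a component $S\neq K$ with $\df(S)<0$; in particular, $S$ meets $X$.

Suppose first that $\df(K)\geq2$. Contract $K\cup\{z\}$ to one vertex, and replace $X$ by $X\setminus(K\cup\{z\})$. This gives a smaller piece with the same neighborhood $N$ and with deficiency at most $\delta-\df(K)+2\leq\delta$. The remaining vertices of $X$ keep their degrees, and every path through the new piece lifts to a path through $H$ that is at least as long. We are done by induction.

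So $\df(K)=1$ and $\delta=-1$. Suppose that $N\setminus N(S)\neq\emptyset$. Take the partition of $N(S)$ given by induction, and in the class of $z$ replace $z$ by all of $N\setminus N(S)$. A path through $S$ ending at $z$ can be continued through $H\setminus S$ to any vertex of $N\setminus N(S)$. Thus the resulting partition of $N$ satisfies (\ref{eq:classes}).

It remains to consider $N\subseteq N(S)$. Partition $N$ into $A$ and singletons. Let $[u]\neq[v]$, where $v\notin A$. Then $v$ has a neighbor in some $H_w$ with $w\neq z$, so every vertex of $X\cap K$ lies on a $(z,v)$-path through $K$. As $|N(K)|=\tau-|A|+1$ and $\df(K)=1$, the argument for (\ref{eq:single}) gives $p_K(z,v)\geq k-\tau+|A|-2$. Continuing from $z$ through $S$ to $u$, we get $p_H(u,v)\geq k-\tau+|A|$. Since $|N\setminus([u]\cup[v])|\geq\tau-|A|-1$, (\ref{eq:classes}) follows.

\medskip\noindent\textbf{Case B.} $\df(K)\leq\delta+1$.

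For $w\in V(B)$, let $A_w$ consist of the vertices of $N$ all of whose neighbors in $H$ lie in $H_w$. Thus $A_z=A$. Take as classes the sets $A_w$ with $|A_w|\geq2$, which we call \emph{large}, and make every other vertex of $N$ a singleton. There are at least two classes because $A\neq N$.

Let $[u]\neq[v]$ and $W=N\setminus([u]\cup[v])$. Put $u'=w$ if $[u]$ is a large class $A_w$, and $u'=u$ otherwise. Define $v'$ in the same way. Set
\[
Z=\{z\}\cup(\{u',v'\}\cap V(B)),\qquad \rho=|\{u',v'\}\cap V(B)|,\qquad \eta=|Z|-\rho .
\]
Thus $\eta=0$ if $z\in\{u',v'\}$; otherwise $\eta=1$ and $A\subseteq W$. Obtain $G'$ from $G[H\cup\{u',v'\}]$ by contracting $H_w$ to $w$ for each $w\in Z$, and let $X'=(X\cap K)\setminus Z$. We check the hypotheses of Lemma \ref{Lem:Path} for $G',u',v',X'$.

First, $X'\neq\emptyset$. Otherwise $X\cap K\subseteq Z\setminus\{z\}$. A vertex $w\in X\cap K$ then has no neighbor in the large classes $A_{w'}$ with $w'\in Z\setminus\{w\}$, and there are at least $|X\cap K|$ of these. Counting the neighbors of $w$ gives the contradiction
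\[
k\leq |K|+\tau-2|X\cap K|=\df(K)+\tau\leq\delta+1+\tau\leq k-1.
\]

Second, no set $A_w$ contains both $u$ and $v$. So there are distinct $w_1,w_2\in V(B)$ such that $u$ has a neighbor in $H_{w_1}$ and $v$ has a neighbor in $H_{w_2}$. Every vertex of $X'$ lies on a $(w_1,w_2)$-path in $B$, and hence on a $(u',v')$-path in $G'$.

Third, a vertex of $X'$ has no neighbor in $A_w$ or in $H_w-w$ for any $w\in Z$. In passing to $G'$, it loses only neighbors in $W\setminus A$. So its degree in $G'$ is at least $k-|W|+2\eta$.

Finally, $|X'|\geq|X\cap K|-(\rho+\eta-1)$. With respect to $X'$, the deficiency of $V(G')\setminus\{u',v'\}$ is therefore at most
\[
|K|+1-\rho-2|X'|\leq\df(K)-1+\rho+2\eta\leq\delta+\rho+2\eta .
\]

By Lemma \ref{Lem:Path}, a longest $(u',v')$-path of $G'$ has length at least $k-1-\delta-|W|-\rho$. Undoing the contractions and continuing this path to $u$ and $v$ adds at least $\rho$ edges. Hence $p_H(u,v)\geq k-2-\delta-|W|$, as required.
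\end{proof}

The following lemma is modeled on the classical argument for closing a path whose ends have many neighbors on it (see \cite{D52,B71}). Components of negative deficiency take the role of the two ends.

\begin{lemma}\label{Lem:Cross}
Let $G$ be 2-connected with $c(G)<2k$, and let $X$ be its set of vertices of degree at least $k$. Let $P=v_1\cdots v_m$ be a path, and let $R_1,R_2$ be distinct components of $G-P$ of negative deficiency. Suppose that $v_1,v_i\in N(R_1)$ and $v_j,v_m\in N(R_2)$ for some $j<i$. Then some cycle of $G$ contains $V(P)$ and meets both $R_1$ and $R_2$.
\end{lemma}

\begin{proof}
If $v_s\in N(R_2)$ and $v_{s+1}\in N(R_1)$ for some $s$, then $P[v_1,v_s]$ and $P[v_{s+1},v_m]$, together with paths through $R_1$ and $R_2$, form the desired cycle. Assume that there is no such $s$.

Apply Lemma \ref{Lem:Classes} to $R_1$ and to $R_2$ with $\delta=-1$. Let $A_1$ be the class of $v_1$ in $N(R_1)$, and $A_2$ the class of $v_m$ in $N(R_2)$. For $r=1,2$, the set $T_r=N(R_r)\setminus A_r$ is nonempty, and
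\[
p_{R_r}(u,v)\geq k-|T_r|\qquad\mbox{for all }u\in A_r,\ v\in T_r.
\]
In each case below we join two segments of $P$ into a cycle, using a longest path through $R_r$ between a vertex of $A_r$ and a vertex of $T_r$ for $r=1,2$. The segments will have at least $|T_1|+|T_2|$ vertices in total. The cycle then has length at least $2k$, a contradiction.

Suppose that $v_s\in T_2$ and $v_t\in T_1$ for some $s<t$, and choose $t-s$ minimum. Use $P[v_1,v_s]$ and $P[v_t,v_m]$, joining $v_1$ to $v_t$ through $R_1$ and $v_s$ to $v_m$ through $R_2$. The segments contain $T_2$, the vertex $v_m$, and the predecessors of the vertices of $T_1\setminus\{v_t\}$. By our assumption these vertices are all distinct.

Otherwise, let $v_a,v_{a'}$ be the first and last vertices of $T_1$, and $v_{b'},v_b$ the first and last vertices of $T_2$. Then $1<a\leq a'\leq b'\leq b<m$, and $|T_1\cap T_2|\leq1$.

If $j<a'$, then $v_j\in A_2$. Let $v_t$ be the first vertex of $T_1$ after $v_j$. Use $P[v_1,v_j]$ and $P[v_t,v_b]$, joining $v_1$ to $v_t$ through $R_1$ and $v_j$ to $v_b$ through $R_2$. The segments contain $T_1\cup T_2$ and the further vertex $v_1$. The case $i>b'$ is symmetric.

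We are left with $a'\leq j<i\leq b'$, so that $v_i\in A_1$ and $v_j\in A_2$. Use $P[v_a,v_j]$ and $P[v_i,v_b]$, joining $v_a$ to $v_i$ through $R_1$ and $v_j$ to $v_b$ through $R_2$. The two segments contain $T_1$ and $T_2$, respectively.
\end{proof}

\noindent{\bf Proof of Theorem \ref{Thm:HJ}.}
Let $X$ be the set of vertices of degree at least $k$, let $Y=V(G)\setminus X$, and let $c=c(G)$. Suppose that the theorem fails. Then
\begin{equation}\label{eq:contra}
c<n,\qquad c<2k,\qquad c\leq h,\qquad \df(V(G))=n-2h\leq k-3-c .
\end{equation}
If $h>c$, call every cycle \emph{admissible}. If $h=c$, then (\ref{eq:contra}) gives $1\leq|Y|\leq k-3$, and we call a cycle \emph{admissible} when it meets $Y$. Let $C$ be a longest admissible cycle, with a fixed orientation. In both cases, some vertex of $X$ is not on $C$.

\begin{claim}\label{Claim:Nonneg}
Every component $R$ of $G-C$ has $\df(R)\geq0$.
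\end{claim}

\begin{proof}
Suppose that $\df(R)<0$. List $N(R)$ as $u_1,\ldots,u_t$ along $C$, in such a way that $C[u_t,u_1]$ meets $Y$ if $h=c$. Put $u_{t+1}=u_1$ and $p_i=p_R(u_i,u_{i+1})$. In the partition given by Lemma \ref{Lem:Classes} with $\delta=-1$, at least two indices $i$ satisfy $[u_i]\neq[u_{i+1}]$. For these indices, $p_i\geq k+1-t$.

For $i<t$, replacing $C[u_i,u_{i+1}]$ by a path through $R$ gives an admissible cycle, so this segment has at least $p_i$ internal vertices. Hence $C[u_1,u_t]$ and a longest $(u_t,u_1)$-path through $R$ form a cycle of length at least
\[
t+\sum_{i=1}^tp_i\geq t+(t-2)+2(k+1-t)=2k,
\]
contrary to (\ref{eq:contra}).
\end{proof}

Fix a component $H$ of $G-C$ that meets $X$. Put $N=N(H)$, $\tau=|N|$ and $\delta=\df(H)\geq0$. For $u\in N$, let $u^{+i}$ be the $i$th vertex after $u$ on $C$. Whenever none of $u^{+1},\ldots,u^{+i}$ lies in $N$, let $R_u(i)$ consist of these $i$ vertices and all components of $G-C$ adjacent to at least one of them. This set is disjoint from $H$. We put $R_u(0)=\emptyset$. By the choice of $C$, no two vertices of $N$ are consecutive on $C$, so $R_u(1)$ is always defined.

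\begin{claim}\label{Claim:Budget}
Let $U\subseteq N$. If the sets $R_u(i_u)$, $u\in U$, are pairwise disjoint and have nonnegative deficiency, then $\sum_{u\in U}i_u\leq k-3-\delta$.
\end{claim}

\begin{proof}
Outside these sets and $H$, there remain $|C|-\sum i_u$ vertices of $C$ and some components of $G-C$. By Claim \ref{Claim:Nonneg}, $\df(V(G))\geq\delta-c+\sum i_u$. Now use (\ref{eq:contra}).
\end{proof}

\begin{claim}\label{Claim:Pair}
Let $u,v\in N$ be distinct, and let $i,j\geq1$ be such that $R_u(i)$ and $R_v(j)$ are defined. Let $Q$ be a $(u,v)$-path through $H$ with at least $i+j-1$ internal vertices. If $h=c$, assume also that $i=j=1$ or that $Q$ meets $Y$. Then $R_u(i)$ and $R_v(j)$ are disjoint, and at least one of them has nonnegative deficiency.
\end{claim}

\begin{proof}
Suppose that the two sets intersect or are joined by an edge. Then for some $1\leq s\leq i$ and $1\leq t\leq j$, there is a $(u^{+s},v^{+t})$-path with no internal vertex in $V(C)\cup H$. Together with $C[u^{+s},v]$, $Q$ and $C[v^{+t},u]$, it forms a cycle. This cycle omits at most $i+j-2$ vertices of $C$, so it is longer than $C$. It is admissible, since it contains $Q$, and contains $V(C)$ when $i=j=1$. This is a contradiction.

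Let $P$ be the path from $u^{+(i+1)}$ to $v^{+(j+1)}$ formed by $C[u^{+(i+1)},v]$, $Q$ and $C[v^{+(j+1)},u]$. It has at least $|C|-1$ vertices, and $R_u(i)$ and $R_v(j)$ are distinct components of $G-P$. The set $R_u(i)$ is adjacent to the first vertex of $P$ and to $u$. The set $R_v(j)$ is adjacent to the last vertex of $P$ and to $v$. Moreover, $v$ precedes $u$ on $P$.

If both sets have negative deficiency, then Lemma \ref{Lem:Cross} gives a cycle containing $V(P)$ of length at least $|C|+1$. This cycle contains $V(Q)$. When $i=j=1$, Claim \ref{Claim:Nonneg} forces $u^{+1},v^{+1}\in X$, so the cycle also contains $V(C)\cap Y$. Hence it is admissible, again a contradiction.
\end{proof}

By Claim \ref{Claim:Pair}, the sets $R_u(1)$, $u\in N$, are pairwise disjoint, and at least $\tau-1$ of them have nonnegative deficiency. Claim \ref{Claim:Budget} now gives $k-\tau-\delta\geq2$. Each of these $\tau-1$ sets meets $Y$. So if $h=c$, then $|H\cap Y|\leq(k-3)-(\tau-1)$, and therefore
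\begin{equation}\label{eq:light}
k-\tau-\delta\geq|H\cap X|+2\qquad\mbox{if }h=c.
\end{equation}

Partition $N$ as in Lemma \ref{Lem:Classes}. Let $A,A'$ be two classes with $|A|+|A'|$ minimum, and put
\[
W=N\setminus(A\cup A'),\qquad \ell=k-2-\delta-|W|\geq k-\tau-\delta\geq2 .
\]
By (\ref{eq:classes}) and the choice of $A,A'$, any two vertices in different classes are joined by a path through $H$ with at least $\ell$ internal vertices. If $h=c$, such a path meets $Y$ by (\ref{eq:light}). Thus Claim \ref{Claim:Pair} applies to vertices in different classes whenever $i+j\leq\ell+1$ and the two sets are defined.

Choose $u\in A$ such that the next vertex of $N$ along $C$ is not in $A$. By the choice of $C$, the segment from $u$ to that vertex has at least $\ell$ internal vertices. So $R_u(i)$ is defined for all $i\leq\ell$. Choose $v\in A'$ in the same way.

Suppose that $\df(R_{w_0}(1))<0$ for some $w_0\in W$. By Claim \ref{Claim:Pair}, the sets
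\[
R_u(\ell),\qquad R_v(1),\qquad R_w(1)\quad(w\in W\setminus\{w_0\})
\]
have nonnegative deficiency and are pairwise disjoint. Since $\ell+|W|=k-2-\delta$, this contradicts Claim \ref{Claim:Budget}.

Hence $\df(R_w(1))\geq0$ for all $w\in W$. Let $i$ be the largest integer with $0\leq i\leq\ell$ and $\df(R_u(i))\geq0$. Then $\df(R_v(\ell-i))\geq0$. This is trivial if $i=\ell$, and otherwise follows from Claim \ref{Claim:Pair} applied to $R_u(i+1)$ and $R_v(\ell-i)$. By Claim \ref{Claim:Pair} again, the sets
\[
R_u(i),\qquad R_v(\ell-i),\qquad R_w(1)\quad(w\in W)
\]
are pairwise disjoint. This contradicts Claim \ref{Claim:Budget} once more, and proves Theorem \ref{Thm:HJ}. \hfill$\Box$

\subsection{On Bermond's conjecture}\label{Subsec:Bermond}
Bermond proposed the following degree condition for long cycles.

\begin{conj}[Bermond \cite{B76}]\label{Conj:Bermond}
Let $G$ be a 2-connected graph with vertices $x_1,\ldots,x_n$, and let $c\leq n$ be a positive integer. Suppose that $d(x_i)+d(x_j)\geq c$ whenever $i<j$, $i+j\geq c$, $x_ix_j\notin E(G)$, $d(x_i)\leq i$ and $d(x_j)<j$. Then $c(G)\geq c$.
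\end{conj}

It was verified in \cite{LN21} for $n\geq3c-1$. Theorem \ref{Thm:HJ} extends this range.

\begin{thm}
Conjecture \ref{Conj:Bermond} holds for $n\geq\lfloor5c/2\rfloor$.
\end{thm}

\begin{proof}
Li and Ning \cite[Subsection 2.2]{LN21} showed that under the hypothesis of the conjecture, for any $n$, at most $c-1$ vertices have degree less than $c/2$. With $k=\lceil c/2\rceil$, we thus have $h\geq n-c+1$ and $n\geq3c-k$. All four terms of the minimum in Theorem \ref{Thm:HJ} are then at least $c$.
\end{proof}

\subsection{Another application of Theorem \ref{Thm:Main}}\label{Subsec:Other}
Theorem \ref{Thm:Main} also yields a version of Woodall's conjecture for densities below one half.

\begin{thm}\label{Thm:Cycles}
Let $G$ be a 2-connected graph of order $n$ and circumference $c<2k$. Then the number of vertices of degree at least $k$ is at most
\[
c+\left\lfloor\frac c2\right\rfloor\frac{n-c}{2(k-1)}.
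\]
\end{thm}

\begin{proof}
Let $C$ be a longest cycle, $H$ a component of $G-C$, and $f=\lfloor c/2\rfloor\leq k-1$. Let $t$ be the largest number of neighbors on $C$ of a vertex of $H$, and let $s=\max\{t-2,0\}$. Following \cite{LN21}, add two vertices $x,y$ to $H$. If $t=1$, join $x$ to the neighbors in $H$ of one fixed vertex of $N(H)$, and join $y$ to the other vertices with a neighbor on $C$. If $t\geq2$, join $x$ to the vertices with $t$ neighbors on $C$, and join $y$ to those with at least one. In the new graph, every vertex of $H$ has lost at most $s$ in degree, and lies on an $(x,y)$-path by Fact \ref{Fact:Menger}.

Consider an $(x,y)$-path $xv_1\cdots v_py$. Take a neighbor $a$ of $v_p$ on $C$, and $s+1$ neighbors of $v_1$ on $C$ other than $a$. These vertices cut $C$ into $s+2$ segments. Since $C$ is longest, the two segments ending at $a$ have length at least $p+1$, and the others have length at least 2. Hence $p+1\leq f-s$. By Theorem \ref{Thm:Main}, the number of vertices of $H$ with degree at least $k$ in $G$ is at most
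\[
\frac{(f-s)|H|}{2(k-1-s)}\leq\frac{f|H|}{2(k-1)}.
\]
Summing over all components completes the proof.
\end{proof}

For $t\geq2$, the graph $G(k,r,t)$ has circumference $4r$. So the coefficient of $n$ in Theorem \ref{Thm:Cycles} is best possible when $c=4r\geq8$.

\section{Proof of Theorem \ref{Thm:Main}}\label{Sec:Main}
As in \cite{LN21}, we delete $x$, move the end of the path to a neighbor of $x$, and compensate by removing a vertex of $Y$. The reduction at cut-vertices of $G-x$ also follows that paper. We use an edge contraction in place of the Kelmans operation, and we shorten the case analysis by strengthening the inductive statement.

Call $(G,x,y,X)$ a \emph{$(k,L)$-system} if it satisfies the hypotheses of Theorem \ref{Thm:Main}, where $Y=V(G)\setminus(X\cup\{x,y\})$. Let $\varepsilon=1$ if $x$ has a neighbor in $Y$, and $\varepsilon=0$ otherwise. We shall prove that every $(k,L)$-system satisfies
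\begin{equation}\label{eq:strong}
|Y|-|X|\geq(k-1-L)\left\lceil\frac{2|X|}{L}\right\rceil+\varepsilon .
\end{equation}

\noindent{\bf Proof of Theorem \ref{Thm:Main}.}
Among all counterexamples to (\ref{eq:strong}), for all $k$ and $L$, choose one such that:\\
(i) $|G|$ is minimum;\\
(ii) $\varepsilon$ is maximum, subject to (i).

Put $h=|X|$, $g=k-1-L\geq0$, $q=\lceil2h/L\rceil$ and $F=G-\{x,y\}$. Then
\begin{equation}\label{eq:counter}
|Y|-h\leq gq+\varepsilon-1 .
\end{equation}
If $\varepsilon=0$, then $y$ has no neighbor in $Y$ either, since otherwise exchanging $x$ and $y$ would contradict (ii).

\begin{claim}\label{Claim:Conn}
$h\geq2$, and $F$ is connected.
\end{claim}

\begin{proof}
If $h=0$, then (\ref{eq:strong}) is trivial. Suppose that $X=\{z\}$. Then $L\geq2$, $q=1$ and $|Y|-h\geq k-3$. So (\ref{eq:counter}) forces $L=2$, $\varepsilon=1$ and $|Y|=k-2$. Now $z$ is adjacent to all other vertices, and a neighbor $u\in Y$ of $x$ gives a path $xuzy$ of length 3, a contradiction.

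If $F$ is disconnected, then each component $S$ gives a smaller $(k,L)$-system $(G[S\cup\{x,y\}],x,y,X\cap S)$. Summing (\ref{eq:strong}) over these systems contradicts (\ref{eq:counter}).
\end{proof}

In particular $L\geq2$. Put $q'=\lceil\frac{2h-2}{L-1}\rceil\geq1$. We observe that
\begin{equation}\label{eq:q}
q'\geq q\qquad\mbox{unless }2h=L+1.
\end{equation}
This is clear for $q=1$. For $q\geq2$, we have $2h\geq(q-1)L+1$, that is, $2h-2\geq(q-1)(L-1)+q-2$. Hence $2h-2>(q-1)(L-1)$ unless $q=2$ and $2h=L+1$. The next claim deals with this exception.

\begin{claim}\label{Claim:Greedy}
Suppose that $y$ has a neighbor $b\in X$ such that $G-\{b,y\}$ has a path from $x$ to $X\setminus\{b\}$. If $\varepsilon=1$, suppose also that $b$ is the only neighbor of $y$ in $X$. Then $q'\geq q$.
\end{claim}

\begin{proof}
Otherwise $2h=L+1$ by (\ref{eq:q}). Thus $q=2$ and $g=k-2h$, and (\ref{eq:counter}) gives $|Y|\leq2k-3h+\varepsilon-1$. Every vertex of $X$ has at least $d=k-1-h$ neighbors in $Y$.

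Let $P$ be a shortest path from $x$ to $X\setminus\{b\}$ in $G-\{b,y\}$, and let $a$ be its last vertex. A vertex of $X\setminus\{b\}$ has at most one neighbor on $P-a$, and is not adjacent to $y$ if $\varepsilon=1$. So it has at least $d+\varepsilon$ neighbors in $Y\setminus V(P)$. Consequently, any two vertices of $X$ have at least
\[
(d+\varepsilon)+d-|Y|\geq h-1
\]
common neighbors in $Y\setminus V(P)$. List $X$ in any order from $a$ to $b$, and greedily insert distinct such common neighbors between consecutive terms. The resulting path has length $2h-2$. Together with $P$ and the edge $by$, it gives an $(x,y)$-path of length at least $2h>L$, a contradiction.
\end{proof}

\begin{claim}\label{Claim:Reroot}
For every neighbor $x'$ of $x$ in $F$, the quadruple $(G-x,x',y,X\setminus\{x'\})$ is a $(k-1,L-1)$-system.
\end{claim}

\begin{proof}
The conditions on degrees and lengths are clear. Suppose that some $z\in X\setminus\{x'\}$ lies on no $(x',y)$-path of $G-x$. By Fact \ref{Fact:Menger}, there is a vertex $b\neq z$ such that the component $S$ of $G-\{x,b\}$ containing $z$ contains neither $x'$ nor $y$. Since $F$ is connected, $b\neq y$. Every $(x,y)$-path meeting $S$ begins with an $(x,b)$-path through $S$.

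Let $s\geq1$ be the length of a longest $(b,y)$-path in $G-x$. Such a path avoids $S$, so $(G[S\cup\{x,b\}],x,b,X\cap S)$ is a $(k,L-s)$-system. By (i),
\[
|Y\cap S|-|X\cap S|\geq(g+s)q_1,\qquad\mbox{where }q_1=\left\lceil\frac{2|X\cap S|}{L-s}\right\rceil\geq1.
\]
Obtain $G_2$ from $G-S$ by adding the edge $xb$ if it is absent. Put $X_2=X\setminus(S\cup\{b\})$ and $Y_2=(Y\setminus S)\cup\{b\}$. The edge $xb$ can be exchanged with a path through $S$, so $(G_2,x,y,X_2)$ is a $(k,L)$-system. In it, $x$ has the neighbor $b\in Y_2$. By (i),
\[
|Y_2|-|X_2|\geq gq_2+1,\qquad\mbox{where }q_2=\left\lceil\frac{2|X_2|}{L}\right\rceil .
\]
If $b\in Y$, then $q_1+q_2\geq q$, and adding the two inequalities contradicts (\ref{eq:counter}). If $b\in X$ and $s\geq2$, then
\[
2h\leq q_1(L-2)+2+q_2L\leq(q_1+q_2)L.
\]
So again $q_1+q_2\geq q$, and $|Y|-h\geq(g+2)q_1+gq_2+1-2\geq gq+1$, a contradiction.

Thus $b\in X$ and $s=1$. Since $F$ is connected, $b$ is the only neighbor of $y$ in $F$. There is a path from $x$ to $z$ in $G[S\cup\{x\}]$, so Claim \ref{Claim:Greedy} gives $q'\geq q$. Moreover, $(G-y,x,b,X\setminus\{b\})$ is a $(k,L-1)$-system. By (i),
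\[
|Y|-(h-1)\geq(g+1)q'+\varepsilon\geq gq+1+\varepsilon,
\]
contrary to (\ref{eq:counter}).
\end{proof}

\begin{claim}\label{Claim:Far}
We have $\varepsilon=0$, $q'\geq q$ and $Y\neq\emptyset$. No vertex of $Y$ is adjacent to $x$, to $y$, or to a neighbor of $x$.
\end{claim}

\begin{proof}
If $x$ has a neighbor $x'\in Y$, then Claim \ref{Claim:Reroot} and (i) give $(|Y|-1)-h\geq g\lceil\frac{2h}{L-1}\rceil\geq gq$, contrary to (\ref{eq:counter}). So $\varepsilon=0$, and all neighbors of $x$ and of $y$ in $F$ belong to $X$.

Let $x'$ be any neighbor of $x$ in $F$. By Claims \ref{Claim:Conn} and \ref{Claim:Reroot}, $G-x$ has an $(x',y)$-path of length at least 2. Hence $y$ has a neighbor $b\in X\setminus\{x'\}$. Claim \ref{Claim:Greedy}, with the path $xx'$, gives $q'\geq q$. Applying (\ref{eq:strong}) to the system of Claim \ref{Claim:Reroot}, we get
\[
|Y|-(h-1)\geq gq+\varepsilon',
\]
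where $\varepsilon'=1$ if $x'$ has a neighbor in $Y$, and $\varepsilon'=0$ otherwise. It follows that $Y\neq\emptyset$ and, by (\ref{eq:counter}), that $\varepsilon'=0$.
\end{proof}

Fix $u\in Y$ and a neighbor $x'$ of $x$ in $F$. Add the edge $x'y$ to $G-x$ if it is absent, and let $B$ be the block of the resulting graph that contains this edge. By Claim \ref{Claim:Reroot}, $X\subseteq V(B)$.

If $u\notin V(B)$, let $G'=G-\{x,u\}$. If $u\in V(B)$, then $|B|\geq4$, and $u$ has a neighbor $v$ in $B$ that is not a cut-vertex of $B-u$. Indeed, if $B-u$ has cut-vertices, then each of its end-blocks contains such a neighbor. Contracting $uv$ then keeps $B$ 2-connected, and $v\notin\{x',y\}$ by Claim \ref{Claim:Far}. In this case, obtain $G'$ from $G-x$ by contracting $uv$ to $v$.

In both cases, every vertex of $X\setminus\{x'\}$ lies on an $(x',y)$-path of $G'$, and all $(x',y)$-paths of $G'$ have length at most $L-1$. By Claim \ref{Claim:Far}, $x$ and $u$ have no common neighbor, so every vertex of $X\setminus\{x'\}$ has degree at least $k-1$ in $G'$. Thus $(G',x',y,X\setminus\{x'\})$ is a $(k-1,L-1)$-system. By (i),
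\[
(|Y|-1)-(h-1)\geq gq'\geq gq .
\]
Since $\varepsilon=0$, this contradicts (\ref{eq:counter}). Hence (\ref{eq:strong}) holds, and Theorem \ref{Thm:Main} follows. \hfill$\Box$

\section{Concluding remarks}\label{Sec:Remarks}
With Conjectures \ref{Conj:LN} and \ref{Conj:HJ} settled, two questions of parity remain.

For 2-connected graphs with no $(x,y)$-path longer than $L<k$, Theorem \ref{Thm:Main} bounds the proportion of vertices of degree at least $k$ outside $\{x,y\}$ by $\frac{L}{2(k-1)}$. This is attained for every even $L\geq4$ and every $k>L$. We have not determined the best bound for odd $L=2r+1$. It is larger than $\frac{r}{k-1}$ when $r\geq2$, by a gluing construction in the spirit of \cite{LMN22}. Take $G(k,r,t)$ with $t=\lceil\frac{k-2}{r}\rceil$, rename $y$ as $z$, and add a new vertex $y$ and the edges $xz,zy,yx$. A longest $(x,y)$-path now has length $2r+1$, and the proportion is $\frac{tr+1}{t(k-1)+1}$.

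\begin{prob}
For odd $L<k$, determine the supremum of this proportion over all 2-connected graphs with no $(x,y)$-path longer than $L$.
\end{prob}

Similarly, the examples showing that $\frac{n+k}{2}+1$ is sharp for arbitrarily large $n$ require $k$ to be odd. For even $k\geq6$, the bound is sharp at $n=3k$. To see this, identify the vertices $x,y$ of $G(k,\frac{k-2}{2},2)$ with two vertices of $K_{k+2}$. The resulting graph has $2k=\frac{n+k}{2}$ vertices of degree at least $k$ and circumference $2k-1$.

\begin{prob}
For even $k$ and large $n$, determine the least number of vertices of degree at least $k$ that forces $c(G)\geq2k$ in a 2-connected graph $G$ of order $n$.
\end{prob}

\end{document}
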